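\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{theorem-non}{Main Theorem}
\newtheorem*{question-non}{Question}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\hol}{\mathcal O}
\newcommand{\sC}{\mathcal C}
\newcommand{\sN}{\mathcal N}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}\par\nopagebreak\smallskip}
\DeclareMathOperator{\Gal}{Gal}
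\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\begin{document}
\title[Symplectically Rigid Complex Manifolds]{Von Staudt's Configurations, Mori's Contractions and Symplectically Rigid Complex Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\geq 3$ we construct an infinitesimally rigid projective manifold of Kodaira dimension $1$ with a K\"ahler form that is compatible with only one complex structure, up to biholomorphism. More generally, every projective manifold of dimension at least three over a number field has a blowup which is determined among all compact K\"ahler manifolds, up to Galois conjugation, by the intersection form on $H^2$, the canonical class and one K\"ahler class. Extremal contractions recover the centres of the blowup from these data, and the incidences between the centres recover the manifold.
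\end{abstract}

\maketitle

\section*{Introduction}

A rigid compact complex manifold is one whose small deformations are all isomorphic to it. Answering a question from \cite{BC}, Bauer and Gleissner \cite{BG} constructed an infinitesimally rigid projective manifold of Kodaira dimension $1$ in every dimension $n\geq 3$. This is a local result: it says nothing about complex structures far from the given one. Projective space and the ball quotients of dimension at least two have a much stronger property, since all their K\"ahler structures are known \cite{HK,Yau,Siu}. This leads to the following:

\begin{question-non}
Can a rigid manifold of Kodaira dimension $1$ be determined, among all compact K\"ahler manifolds, by its underlying symplectic manifold? Which birational classes contain a manifold determined in this way, up to finitely many possibilities?
\end{question-non}

We settle both parts in all dimensions $n\geq 3$, for symplectic forms with integral class.

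Let $X$ be any projective manifold of dimension $n\geq 3$ over a number field. We blow up a point, then the points of a large finite configuration of points and curves, and then the curves. On the resulting manifold $\hat X$ we choose an ample class $L$ subject to certain congruences. Suppose that a K\"ahler manifold $Y$ has the same numerical data as $(\hat X,L)$. The congruences and Mori's bound on the length of extremal rays force $Y$ to be a blowup of the same shape, of some unknown manifold $X'$. The configuration is so rich that it can only be drawn on the Galois conjugates of $X$, and only in the obvious way. This gives:

\begin{theorem-non}
Let $X$ be a projective manifold of dimension $n\geq 3$, defined over a number field $k\subset\CC$ and having a $k$-rational point. Then there are a blowup $\hat X\to X$, with $\hat X$ smooth and defined over $k$, and a K\"ahler form $\omega$ on $\hat X$ with integral class, such that
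\begin{enumerate}
\item every complex structure compatible with $\omega$ is biholomorphic to the conjugate $\hat X^\sigma$ for some embedding $\sigma\colon k\to\CC$;
\item $\hat X$ and all its finite \'etale covers are infinitesimally rigid.
\end{enumerate}
\end{theorem-non}

For $k=\QQ$ the compatible complex structure is therefore unique. Such examples exist for every $n\geq 3$ and every Kodaira dimension, in particular for Kodaira dimension $1$. Conversely, finiteness in (1) forces $\hat X$ to be defined over a number field.

Section \ref{s1} compares the notions of rigidity, states a purely numerical form of the theorem and lists the results we quote. Section \ref{s2} introduces the configurations. In Section \ref{s3} we show that a suitable finite configuration determines the ambient manifold, and we prove (2). Section \ref{s4} recovers the blowups from the numerical data and completes the proof of (1).

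\section{Rigid K\"ahler manifolds}\label{s1}

Manifolds are connected, and complex structures are integrable. For a compact K\"ahler manifold $Y$ we put $V(Y):=H^2(Y,\ZZ)/\text{torsion}$. All statements and proofs remain valid if $V(Y)$ denotes throughout the N\'eron--Severi group modulo torsion.

\begin{definition}
Let $X$ and $Y$ be compact K\"ahler manifolds of dimension $n$.
\begin{enumerate}
\item $X$ is {\em infinitesimally rigid} if $H^1(X,\Theta_X)=0$.
\item Let $\omega$ be a K\"ahler form on $X$ with integral class. The pair $(X,\omega)$ is {\em symplectically rigid} if the complex structures compatible with $\omega$, i.e.\ those for which $\omega$ is a K\"ahler form, fall into finitely many biholomorphism classes.
\item An {\em isometry} $V(X)\to V(Y)$ is a group isomorphism which preserves the $n$-fold intersection product and maps $K_X$ to $K_Y$.
\end{enumerate}
\end{definition}

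\begin{rem}\

1) Infinitesimal rigidity does not imply symplectic rigidity. The blowup of $\PP^n$ in four general points is infinitesimally rigid. The class $5h-e_1-\dots-e_4$, with $h$ the hyperplane class and $e_i$ the exceptional divisors, stays ample when the points become collinear. By Moser's theorem, the cross ratio then gives uncountably many compatible complex structures.

2) A rigid surface has Kodaira dimension $-\infty$ or $2$ \cite[Theorem 1.3]{BC}, so the Main Theorem fails for $n=2$. For $n\geq 3$, infinitesimally rigid manifolds exist in every Kodaira dimension by \cite{BC,BG}. Further examples of Kodaira dimension $1$ are classified in \cite{BGK}.

3) Li \cite{Li} proved that a rigid non-uniruled K\"ahler manifold is isomorphic to every fibre of a family of K\"ahler manifolds over a disc which contains it. Rao and Wang \cite{RW} extended this to non-ruled manifolds. In the theorem below no family joining $Y$ to $\hat X$ is assumed to exist, and $X$ may be ruled.
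\end{rem}

\begin{theorem}\label{main}
Let $X$ be a projective manifold of dimension $n\geq 3$, defined over a number field $k\subset\CC$ and having a $k$-rational point. There are a morphism $\hat X\to X$ over $k$, composed of three blowups of finite sets and one blowup of disjoint smooth curves, and an ample class $L$ on $\hat X$, with the following properties.
\begin{enumerate}
\item Let $Y$ be a compact K\"ahler $n$-fold admitting an isometry $V(\hat X)\to V(Y)$ which maps $L$ to a K\"ahler class. Then $Y\simeq\hat X^\sigma$ for some $\sigma\colon k\to\CC$.
\item Every finite \'etale cover of $\hat X$ is infinitesimally rigid.
\end{enumerate}
\end{theorem}

The Main Theorem follows by taking any K\"ahler form $\omega$ in the class $L$. Indeed, all complex structures compatible with $\omega$ have the same orientation and the same first Chern class, so the identity of $H^2$ is an isometry. We shall also deduce:

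\begin{corollary}\label{cor1}
For every $n\geq 3$ and every $\kappa\in\{-\infty,0,1,\dots,n\}$ there is a simply connected, infinitesimally rigid projective $n$-fold of Kodaira dimension $\kappa$ with a K\"ahler form admitting exactly one compatible complex structure up to biholomorphism.
\end{corollary}

\begin{corollary}\label{cor2}
A complex projective variety of dimension at least three is birational to a variety defined over a number field if and only if it has a smooth projective model which is symplectically rigid for some K\"ahler form with integral class.
\end{corollary}

\begin{rem}
In the N\'eron--Severi version every conjugate $\hat X^\sigma$ satisfies the hypothesis of Theorem \ref{main}(1), so that statement characterizes the conjugates exactly. We do not obtain strong rigidity in the sense of \cite[Definition 2.1]{BC}, which concerns all compact complex manifolds of a given homotopy type. Our proof needs both the canonical class and the K\"ahler class, and we do not know whether these hypotheses can be removed.
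\end{rem}

Several ideas are borrowed. Encoding algebraic numbers by points and lines goes back to von Staudt. It underlies Mn\"ev's universality theorem, its use by Vakil \cite{Va}, and Paranjape's characterization of arithmetic surfaces \cite{Pa}. Blowups were used to control deformations in \cite{LS,AZ}, and to store geometric information in cohomology by Voisin \cite{Vo}. Extremal rays entered symplectic topology with Ruan \cite{Ru}. Section \ref{s3} is in the spirit of the reconstruction theorems of \cite{KLOS}, although it does not use them.

Besides the cone and contraction theorems \cite[Chapter 3]{KM} and the vanishing theorems of Kodaira and Nakano, we need the following results. The {\em length} $l(R)$ of a $K_Y$-negative extremal ray $R$ of a projective $n$-fold $Y$ is the minimum of $-K_Y\cdot C$ over the rational curves $C$ with class in $R$. For smooth $Y$ one has $l(R)\leq n+1$ \cite{Mo}.

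\begin{theorem}\label{rays}
Let $R$ be a $K_Y$-negative extremal ray of a projective manifold $Y$ of dimension $n$. Let $D$ be the exceptional locus of its contraction.
\begin{enumerate}
\item {\rm \cite[Theorem 1.1]{Wi}} Every nontrivial fibre $\Phi$ satisfies
$\dim D+\dim \Phi\geq n+l(R)-1$.
\item {\rm \cite[Theorem 5.1]{AO}} If $D$ is a divisor and all nontrivial fibres have dimension $l(R)$, then the contraction is the blowup of a projective manifold in a smooth subvariety of codimension $l(R)+1$.
\item {\rm \cite{Mo}} If $n=3$ and $l(R)\geq 3$, then $b_2(Y)\leq 2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[\cite{KMa}]\label{mats}
Let $M$ be an ample divisor on a projective manifold $W$ of dimension $n$. Then $\nu M$ is very ample for an integer $\nu>0$ depending only on $n$, $M^n$ and $K_W\cdot M^{n-1}$.
\end{theorem}

\begin{theorem}[Khovanskii--Teissier; {\cite[Theorem D]{BFJ}}]\label{KT}
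Nef and big divisor classes $\alpha,\beta$ on a projective manifold of dimension $n$ satisfy $(\alpha^{n-1}\cdot\beta)^n\geq(\alpha^n)^{n-1}\beta^n$. Equality holds only if they are numerically proportional.
\end{theorem}

\section{The configurations}\label{s2}

\head{The manifold $W$}

Put $m:=n-1$, and write $k=\QQ(\theta_0)$. We shall construct blowups
\[
\hat X=X_4\to X_3\to X_2\to X_1\to X_0=X
\]
with canonical classes $K_j$, together with ample classes
\begin{equation}\label{Lj}
L_j=a_jL_{j-1}-K_j \quad\text{on } X_j, \qquad a_j\in\ZZ,\quad a_j>n .
\end{equation}
Pullbacks are omitted from the notation. As $-K_j$ is ample over $X_{j-1}$, the class $L_j$ is ample for all large $a_j$.

Choose a divisor $A$ over $k$ such that $L_0:=mA-K_0$ is ample. Let $W=X_1$ be the blowup of a $k$-point, with exceptional divisor $E$, and fix coordinates $E=\PP^m$ over $k$. Fix a large multiple $a_1$ of $m$. For $\mu\gg0$ the divisor $M:=\mu L_0-A-E$ is very ample, and
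\begin{equation}\label{M}
mM=L_1+(m\mu-a_1-1)L_0, \qquad m\mu-a_1-1\geq m .
\end{equation}
Embed $W\subset\PP^N$ by $M$ and put $d:=M^n$. Then $E$ is a linear subspace, and by \eqref{M} it contains every line of $W$.

A {\em section} is a curve cut out transversally on $W$ by a linear subspace of codimension $m$. It is smooth and connected, of degree $d$, with normal bundle $M^{\oplus m}$. Taking $\mu$ large, we assume that the genus $g$ of the sections is at least $2$; in particular $d\geq 3$. A section meets $E$ transversally in one point, called its {\em trace}. B\'ezout's theorem gives:
\begin{equation}\label{bezout}
\begin{gathered}
\text{an irreducible curve of degree $d$ in $W$ which contains}\\
\text{$d+1$ points of a section is equal to that section.}
\end{gathered}
\end{equation}

The second blowup will prevent our configurations from being drawn in a space of too small dimension.

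\begin{lemma}\label{P0}
There are a finite set $P_0\subset E(\Qb)$, defined over $k$ and without three collinear points, and a multiple $a_2>n$ of $m$, such that $L_2$ is ample on the blowup $X_2$ of $W$ in $P_0$ and
\[
|P_0|>(a_2+1)^{m-1}.
\]
\end{lemma}

\begin{proof}
Choose a multiple $b>n$ of $m$ such that $b\delta L_1-K_1-m(\delta+1)M$ is ample for all $\delta\geq 1$. Put $a_2:=b\delta$. Let $P_0$ be the intersection of $m$ general hypersurfaces of degree $\delta\geq 2$ in $E$, defined over $k$. Collinear triples depend on $2m+1<3m$ parameters and impose three conditions on each equation, so $P_0$ contains none.

Let $e$ be the exceptional divisor of $X_2\to W$. The ideal of $P_0$ is generated in degrees $\leq\delta$, so $(\delta+1)M-e$ is ample. Hence so is
\[
L_2=m\big((\delta+1)M-e\big)+\big(b\delta L_1-K_1-m(\delta+1)M\big).
\]
Finally, $|P_0|=\delta^m>(b\delta+1)^{m-1}$ for large $\delta$.
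\end{proof}

\head{Points and lines in $E$}

For $\emptyset\neq I\subset\{0,\dots,m\}$ let $u_I\in E$ be the point with coordinates $1$ at the places in $I$ and $0$ elsewhere. Write $[\theta]:=(1:\theta:0:\dots:0)$. The {\em lines of} a finite set are the lines containing at least three of its points. We need the following form of von Staudt's construction.

\begin{lemma}\label{staudt}
Every finite subset $T\subset E(\Qb)$ lies in a finite $\Gal(\Qb/\QQ)$-stable set $\sS\subset E(\Qb)$ which contains all $u_I$ and has the following properties.
\begin{enumerate}
\item Every point of $\sS$ lies on at least two lines of $\sS$.
\item Let $R$ be $\CC$ or $\CC[\eps]/(\eps^2)$. Let $q\mapsto q'$ be a map $\sS\to\PP^m(R)$ which preserves collinearity and which, modulo $\eps$, is injective and has spanning image. Then, after a projective transformation over $R$, it is given by $q\mapsto q^\sigma$ for some $\sigma\in\Gal(\Qb/\QQ)$.
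\end{enumerate}
\end{lemma}

\begin{proof}
Let $\QQ(\theta)$ be a Galois number field containing the coordinates of $T$. Write the minimal equation of $\theta$ as $h_+(\theta)=h_-(\theta)$, where $h_\pm$ have nonnegative integer coefficients. Let $G\ni0,1,\theta$ be a finite set containing all intermediate values in an evaluation of $h_\pm(\theta)$ by additions and multiplications. We regard $G\times G$ as a subset of $E$ via $(a,b)=(1:a:b:0:\dots:0)$.

Every point of $E(\QQ(\theta))$ can be constructed from the $u_I$ and $[\theta]$ by repeatedly intersecting two distinct lines, each of which joins two points already obtained. In the coordinate planes this is the classical construction of the field operations. A point with at least three nonzero coordinates is obtained from its projections to two coordinate hyperplanes.

Take the $u_I$, the sets $T$ and $G\times G$, the conjugates of $[\theta]$, and all intermediate points of chosen constructions of these. Let $\sS$ consist of all their Galois conjugates. Then every point of $\sS$ can be constructed inside $\sS$. This gives (1), which is clear for the initial points $u_I$ and $[\theta]$.

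Now let $q\mapsto q'$ be as in (2). If $i\in I$ and $|I|\geq2$, the points $u_{\{i\}}$, $u_{I\setminus\{i\}}$, $u_I$ are collinear. Hence all $q'$ lie in the span of the $u_{\{i\}}'$, which we may therefore take to be the coordinate points. By induction and injectivity, the coordinates of $u_I'$ are units at the places in $I$ and zero elsewhere. Moreover $u'_{I\setminus\{i\}}$ arises from $u'_I$ by replacing the $i$-th coordinate with zero. After rescaling the coordinates, $u_I'=u_I$ for all $I$.

The vertical lines, the horizontal lines and the diagonal of $G\times G$ show that $(a,b)'=(\tau(a),\tau(b))$ for a map $\tau\colon G\to R$ fixing $0$ and $1$. The collinear triples
\[
(0,a),\ (b,a+b),\ u_{\{1,2\}} \qquad\text{and}\qquad (0,0),\ (1,a),\ (b,ab)
\]
show that $\tau$ respects all sums and products lying in $G$. Thus $\tau(\theta)$ is a root of $h_+-h_-$. The roots are simple, so $\tau(\theta)=\sigma(\theta)$ for some $\sigma$. Now $q'=q^\sigma$ holds for the $u_I$ and $[\theta]$, and it propagates along the constructions.
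\end{proof}

\head{Projections onto $E$}

Put $r:=2n$ and let $\Lambda_1,\dots,\Lambda_r\subset\PP^N$ be general linear subspaces of codimension $n$, defined over $k$. They miss $E$, and they cut $W$ transversally in disjoint sets $B_i$ of $d$ points. Put $B:=\bigcup B_i$. Projection from $\Lambda_i$ is a retraction $f_i\colon W\setminus B_i\to E$. For $p\notin B_i$ let
\[
Z_i(p):=W\cap\langle\Lambda_i,p\rangle .
\]

\begin{lemma}\label{proj}\
\begin{enumerate}
\item Every tangent line of $W$ misses some $\Lambda_i$.
\item There is a dense open set $U\subset W\setminus(E\cup B)$, defined over $k$, such that for all $p\in U$ the following holds. Each $Z_i(p)$ is a section missing $P_0$, its tangent lines miss $\Lambda_j$ for $j\neq i$, and $Z_1(p)\cap Z_2(p)=\{p\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The tangent lines depend on at most $2n-1<r$ parameters, and meeting a given line is a nontrivial closed condition on each $\Lambda_i$.

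2) Fix $p\notin E$ and vary the $\Lambda_i$. The $Z_i(p)$ are independent general sections through $p$. They miss $P_0$, and since $m\geq2$ they meet each other only in $p$. The tangent lines of $Z_i(p)$ sweep out a surface, which a general $\Lambda_j$ misses because $n\geq 3$. The conditions are constructible, so they hold for general $(p,\Lambda_1,\dots,\Lambda_r)$.
\end{proof}

We call the curves $Z_i(p)$, $p\in U$, the {\em fibres} of $f_i$. The trace of $Z_i(p)$ is $f_i(p)$.

For each $i$, the sections whose tangent lines miss $\Lambda_i$ form an open set. It is nonempty by Lemma \ref{proj}(2). Also, a general section misses any given curve. We can therefore choose inductively pairwise disjoint sections $C_1,C_2,\dots$ over $k$, forming a Zariski dense set in the Grassmannian, such that every $C_l$ meets $U$, misses $P_0$, and has no tangent line meeting any $\Lambda_i$.

A {\em configuration} consists of a set $P\subset W(\Qb)$ of {\em marked points} and of a set of lines and sections defined over $\Qb$. We always require $P$ to contain $P_0$, $B$, the $u_I$ and $[\theta_0]$. Let $\sC_\infty$ be the countable configuration with
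\begin{itemize}
\item marked points $E(\Qb)\cup B\cup U(\Qb)$;
\item curves: all lines over $\Qb$, all fibres $Z_i(p)$ with $p\in U(\Qb)$, and all $C_l$.
\end{itemize}

\begin{rem}\label{tangent}
No two curves of $\sC_\infty$ are tangent. Sections are transversal to $E$, hence not tangent to lines. Every tangent line of a fibre of $f_i$ meets $\Lambda_i$, so such a fibre is tangent neither to a curve $C_l$ nor to a fibre of $f_j$ with $j\neq i$. Two fibres of $f_i$ meet exactly in $B_i$. A common tangent line would lie in $\Lambda_i$, contrary to transversality.
\end{rem}

Let $\nu$ be the integer attached to $(W,M)$ by Theorem \ref{mats}.

\begin{definition}\label{real}
A {\em realization} of a configuration consists of the following data.
\begin{enumerate}[(R1)]
\item A projective manifold $W'\subset\PP^{2n+1}$ of dimension $n$ with $M'^n=d$, where $\nu M'$ is the hyperplane class, and a divisor $E'\simeq\PP^m$ in $W'$ with normal bundle $\hol(-1)$, on which $M'$ has degree one.
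\item An injective map $P\to W'$, $p\mapsto p'$, which sends $P\cap E$ into $E'$ and $P_0$ to a set spanning $E'$.
\item For each curve $Z$ a smooth connected curve $Z'\subset W'$, such that $p\in Z$ if and only if $p'\in Z'$. If $Z$ is a line, then $Z'$ is a line of $E'$. If $Z$ is a section, then $Z'$ has genus $g$ and
\[
M'\cdot Z'=d,\qquad E'\cdot Z'=1,\qquad K_{W'}\cdot Z'=K_W\cdot Z .
\]
\end{enumerate}
The realization is {\em standard} if there are an embedding $\sigma\colon k\to\CC$ and an isomorphism $\psi\colon (W^\sigma,E^\sigma)\to (W',E')$ such that $\psi^*M'\equiv M^\sigma$, $\psi(B_i^\sigma)=B_i'$ for all $i$, and $\psi(q^\sigma)=q'$ for $q=[\theta_0]$ and all $q=u_I$.
\end{definition}

\section{Rigidity of the configurations}\label{s3}

We first treat the infinite configuration and then pass to a finite one by compactness.

\begin{proposition}\label{infinite}
Every realization of $\sC_\infty$ is standard.
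\end{proposition}

\begin{proof}
Apply Lemma \ref{staudt} to an exhaustion of $E(\Qb)$ by finite sets containing $P_0$. The projective transformation is the same each time, since it is determined by the $u_I'$. As the Galois group is compact, we get coordinates on $E'$ and a single $\sigma$ with $q'=q^\sigma$ for all $q\in E(\Qb)$. Replacing $W$ and $\sC_\infty$ by their conjugates, we may assume that $E'=E$ and $q'=q$.

\smallskip
{\em Step 1: the trace determines the realization of a general fibre up to finitely many choices.}
Consider the variety of smooth connected curves in $W'$ which contain $B_i'$ and have the invariants prescribed for sections in (R3). Let $\sT_i$ be the closure in this variety of the set of all $Z_i(p)'$. Intersection with $E'$ is a morphism $\tr\colon\sT_i\to E$, and $\tr Z_i(p)'=f_i(p)$.

Let $\sT$ be a component of $\sT_i$ dominating $E$. Its curves sweep out an irreducible set whose closure strictly contains $E'$, and therefore equals $W'$. The tangent space of $\sT$ at a general member $Z'$ lies in $H^0(Z',N_{Z'}(-B_i'))$. By generic smoothness, these sections generate $N_{Z'}(-B_i')$ at a general point. By (R3) and adjunction, $\deg N_{Z'}=md$. Thus $N_{Z'}(-B_i')$ is generically generated and of degree zero, hence trivial. It follows that $\dim\sT=m$.

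So there is a dense open subset of $E$ over which every $\sT_i$ has finite fibres. Replace $\sT_i$ by its part over this subset. Let $W_0\subset U$ be the dense open set which all $f_i$ map into this subset.

\smallskip
{\em Step 2: the map $p\mapsto p'$ is rational on a dense set.}
For $p\in W_0\cap U(\Qb)$ we have $p'\in Z_1(p)'\cap Z_2(p)'$. These two curves are distinct, as only the first contains $B_1'$. The variety
\[
\{(p,z,Z_1',Z_2')\in W_0\times W'\times\sT_1\times\sT_2 \mid \tr Z_i'=f_i(p),\ Z_1'\neq Z_2',\ z\in Z_1'\cap Z_2'\}
\]
has finite fibres over $W_0$. Therefore the closure in $W\times W'$ of the set of these pairs $(p,p')$ has dimension at most $n$.

This closure has finitely many components, and the $C_l$ meeting $W_0$ are dense in the Grassmannian. So there are a component $\Gamma$ and a dense set $\mathcal D$ of curves $C_l$, each of which contains infinitely many marked points $p$ with $(p,p')\in\Gamma$. Let $\tilde\Gamma$ be a projective resolution of $\Gamma$, with projections $\pi\colon\tilde\Gamma\to W$ and $\pi'\colon\tilde\Gamma\to W'$. The map $\pi$ is surjective and generically finite.

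By Bertini's theorem, $\pi^{-1}(C)$ is a smooth connected curve for a general section $C$. If moreover $C\in\mathcal D$, then $\pi'(\pi^{-1}(C))$ contains infinitely many points of $C'$, so it equals $C'$. These curves $C'$ contain the traces of the curves $C$, which are dense in $E'$, and they are not contained in $E'$. Hence $\pi'$ is surjective, and so generically finite.

Let $y\in\tilde\Gamma$ be general. The other points of the fibre of $\pi'$ through $y$ have images in $W$ different from $\pi(y)$, because $\tilde\Gamma\to\Gamma$ is birational. A general section through $\pi(y)$ misses these finitely many images. Consequently $\pi'$ maps $\pi^{-1}(C)$ birationally onto its image for a general section $C$. Take such a $C$ in $\mathcal D$. Then $\pi^{-1}(C)\simeq C'$ has genus $g\geq2$, and it covers the curve $C$ of the same genus with degree $\deg\pi$. By Hurwitz's formula, $\deg\pi=1$.

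\smallskip
{\em Step 3: $\Gamma$ is the graph of an isomorphism.}
The classes $\alpha=\pi^*M$ and $\beta=\pi'^*M'$ are nef and big, and
\[
\alpha^n=d,\qquad \alpha^{n-1}\cdot\beta=M'\cdot C'=d,\qquad \beta^n=d\deg\pi' .
\]
Theorem \ref{KT} gives $\deg\pi'=1$ and $\alpha\equiv\beta$. Hence $\pi$ and $\pi'$ contract the same curves, and both projections of $\Gamma$ are finite and birational. So $\Gamma$ is the graph of an isomorphism $\psi\colon W\to W'$ with $\psi^*M'\equiv M$.

The divisor $\psi^{-1}(E')$ is covered by lines, so it equals $E$. Since $\psi(C)=C'$ for $C\in\mathcal D$, the map $\psi$ fixes a dense set of traces. Thus it is the identity on $E$.

\smallskip
{\em Step 4: $\psi(B_i)=B_i'$.}
The variety
\[
\{(p,Z')\in W_0\times\sT_i\mid \tr Z'=f_i(p),\ \psi(p)\in Z'\}
\]
dominates $W$, since it contains $(p,Z_i(p)')$ whenever $p\in W_0$ is marked and $p'=\psi(p)$. Its fibre over a member $Z'$ of $\sT_i$ is contained in one fibre $Z$ of $f_i$. If it is infinite, then $Z'=\psi(Z)$. As $\dim\sT_i\leq n-1$, this happens for infinitely many $Z'$. Two such curves meet exactly in $\psi(B_i)$, and both contain $B_i'$. Both sets have $d$ elements, so they are equal.
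\end{proof}

\begin{corollary}\label{finite}
There is a finite configuration $\sC_0\subset\sC_\infty$ all of whose realizations are standard.
\end{corollary}

\begin{proof}
Exhaust $\sC_\infty$ by an increasing sequence of finite configurations. All subvarieties in Definition \ref{real} are smooth and of bounded degree. So the realizations of the $j$-th configuration form a constructible set in a scheme of finite type, built from Hilbert schemes of $\PP^{2n+1}$. The standard ones form a constructible subset by Chevalley's theorem. Indeed, there are finitely many $\sigma$, and the condition $\psi^*M'\equiv M^\sigma$ is open and closed in families and fixes the Hilbert polynomial of the graph of $\psi$.

Let $\mathcal R_j$ be the constructible set of nonstandard realizations. Forgetting points and curves gives maps $\mathcal R_{j+1}\to\mathcal R_j$. Suppose that no $\mathcal R_j$ is empty. The whole system is defined over a countable subfield of $\CC$. Over that field it has a compatible sequence of scheme-theoretic points, because the constructible topology is compact and Hausdorff. The union of their residue fields is countable, so it embeds into $\CC$ over that subfield. This yields a nonstandard realization of $\sC_\infty$, contradicting Proposition \ref{infinite}.
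\end{proof}

\head{The finite configuration $\sC$}

Standardness concerns only a few of the marked points. We now enlarge $\sC_0$ so that everything else is determined as well, also to first order.

Let $\tilde W$ be the blowup of $W$ in $B$. The morphism $F=(f_1,\dots,f_r)\colon\tilde W\to E^r$ is an immersion. Indeed, a tangent vector with nonzero image in $W$ is detected by Lemma \ref{proj}(1), and $f_i$ maps each exceptional divisor over $B_i$ isomorphically onto $E$. Let $\sN$ be the normal bundle of $F$. A {\em frame} in $E$ is a set of $m+2$ points in general linear position.

\begin{lemma}\label{Sigma}
There is a finite set $\Sigma\subset U(\Qb)$ such that each $f_i(\Sigma)$ contains a frame and, for every finite \'etale cover $\tau$ of $\tilde W$, no nonzero global section of $\tau^*\sN$ vanishes on $\tau^{-1}(\Sigma)$.
\end{lemma}

\begin{proof}
Choose a very ample line bundle $H$ over $\Qb$ such that $\sN^\vee\otimes H$ is Nakano positive. Then $\tau^*(\sN^\vee\otimes H^q)$ is Nakano positive for all $q\geq1$ and all $\tau$. Nakano vanishing and Serre duality give
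\[
H^{q-1}\big(\tau^*(\sN\otimes H^{-q})\big)=0\qquad\text{for } 1\leq q\leq n .
\]
By the Koszul resolution, the intersection of $n$ general members of $|H|$ has the second property. Adding general points ensures the first.
\end{proof}

Enlarge $\sC_0$ by the following steps. After each of them, add all conjugates over $k$ of the points and curves present.
\begin{enumerate}[(i)]
\item Mark $\Sigma$, as well as $d+1$ points of $U(\Qb)$ on each curve $C_l$ of $\sC_0$ and three $\Qb$-points on each line of $\sC_0$.
\item Add the fibres $Z_1(p),\dots,Z_r(p)$ for every marked $p\in U$. Mark the traces of all fibres present.
\item Enlarge the set of marked points in $E$ to a set $\sS$ as in Lemma \ref{staudt}, and add the lines of $\sS$.
\item Mark all intersection points of the curves.
\end{enumerate}
Call the result $\sC$. From now on $P$ is its set of marked points. Let $X_3$ be the blowup of $X_2$ in $P\setminus P_0$. By Remark \ref{tangent}, the strict transforms of the curves of $\sC$ are disjoint in $X_3$. Their blowup is $\hat X=X_4$. All centres are defined over $k$.

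\begin{rem}\label{comb}\

1) Every curve of $\sC$ contains at least three marked points, not all in $P_0$. Different curves contain different sets of marked points. For sections this follows from \eqref{bezout}, since each carries at least $d+1$ marked points.

2) For $p\in P\setminus P_0$ and $q\in P_0$, some curve of $\sC$ contains $p$ but not $q$. Indeed, $p$ lies on two lines or on a section, and the sections of $\sC$ miss $P_0$.
\end{rem}

\begin{proposition}\label{conj}
For every realization of $\sC$ there are an element $\sigma\in\Gal(\Qb/\QQ)$ and an isomorphism $W^\sigma\to W'$ mapping $P^\sigma$ onto $P'$ and each $Z^\sigma$ onto $Z'$.
\end{proposition}

\begin{proof}
By Corollary \ref{finite} the realization is standard, say for $\sigma_0\colon k\to\CC$. Identify $W'$ with $W^{\sigma_0}$. As $u_I'=u_I$, Lemma \ref{staudt} gives $\sigma$ with $q'=q^\sigma$ for all $q\in\sS$. Taking $q=[\theta_0]$, we see that $\sigma$ extends $\sigma_0$.

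It follows that $Z'=Z^\sigma$ for the lines. If $Z$ is a fibre of $f_i$, then $Z'$ contains $B_i^\sigma$ and the trace of $Z^\sigma$, so $Z'=Z^\sigma$ by \eqref{bezout}. If $p\in U$ was marked before step (iv), then
\[
p'\in Z_1(p)^\sigma\cap Z_2(p)^\sigma=\{p^\sigma\}.
\]
Applying \eqref{bezout} again gives $C_l'=C_l^\sigma$. Finally, for a point $p$ marked in step (iv), $p'$ lies on two of the curves $Z^\sigma$, hence in $P^\sigma$. So $P'\subset P^\sigma$, and the two sets have the same cardinality.
\end{proof}

\head{First order deformations}

\begin{lemma}\label{extend}
Let $Y$ be a projective manifold of dimension $n\geq3$. Suppose that $n$ global sections of an ample line bundle $M$ cut out a finite reduced scheme. Let $\tilde Y$ be its blowup and $f\colon\tilde Y\to\PP^m$ the induced morphism. Then the fibres of $f$ are connected. If the fibres over a frame are smooth and lift to a first order deformation of $\tilde Y$, then $f$ extends to this deformation.
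\end{lemma}

\begin{proof}
Put $Q:=\Theta_{\PP^m}(-1)$. The graph $\tilde Y\subset Y\times\PP^m$ is the zero scheme of a regular section of $M\boxtimes Q$. Its ideal is resolved by the bundles $M^{-q}\boxtimes\bigwedge^qQ^\vee$, $1\leq q\leq m$. By Kodaira vanishing, $M^{-q}$ has cohomology only in degree $n$. Pushing forward to $\PP^m$ gives $f_*\hol=\hol$ and an exact sequence
\begin{equation}\label{kos}
0\to H^1(Y,\hol_Y)\otimes\hol\to R^1f_*\hol\to H^n(Y,M^{-m})\otimes\hol(-1).
\end{equation}
The same computation for a single fibre $Z$ shows that $H^0(\hol_Z)=\CC$ and that $H^1(\hol_Y)\to H^1(\hol_Z)$ is injective. All fibres are curves, so $R^1f_*\hol$ commutes with base change.

The obstruction to extending $f$ lies in $H^1(f^*\Theta_{\PP^m})$, which injects into $H^0(R^1f_*\hol\otimes\Theta_{\PP^m})$. Its restriction to a smooth fibre is the obstruction to lifting that fibre, so it vanishes on the frame. A nonzero section of $Q$ has only one zero. By \eqref{kos}, the obstruction therefore lies in $H^1(\hol_Y)\otimes H^0(\Theta_{\PP^m})$. There it still vanishes on the frame, by the injectivity just noted. A vector field vanishing on a frame is zero.
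\end{proof}

\begin{proposition}\label{inf}
Every finite \'etale cover $\hat X^+$ of $\hat X$ is infinitesimally rigid.
\end{proposition}

\begin{proof}
The cover is pulled back from an \'etale cover $W^+\to W$. We denote preimages by a superscript $+$. The divisor $E^+$ is a disjoint union of copies of $E$.

For a blowup $\rho\colon\tilde Y\to Y$ with smooth centre $Z$ of codimension at least two, one has $R\rho_*\Theta_{\tilde Y}=\ker(\Theta_Y\to N_Z)$. So first order deformations of $\tilde Y$ are the same as those of the pair $(Y,Z)$; cf.\ \cite{Ho,AZ}. A first order deformation of $\hat X^+$ thus gives a deformation $W^+_\eps$ of $W^+$, together with deformations of the points and curves of $\sC^+$. The strict transforms of the curves are transversal to the exceptional divisors over the points. Hence incidences persist, and the deformed last centre consists of the strict transforms of the deformed curves. It suffices to find a trivialization of $W^+_\eps$ in which all points and curves are constant.

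Each copy of $E$ has normal bundle $\hol(-1)$, so it extends uniquely to a divisor $E_\eps$, a projective space over $\CC[\eps]/(\eps^2)$. Its lines have negative intersection with it and therefore stay inside. So do the points of $\sS$. By Lemma \ref{staudt}, $E_\eps$ has a trivialization in which $\sS$ is constant. Fix one copy $E^0_\eps$ with this trivialization.

By Lemma \ref{extend}, each $f_i^+$ extends to the blowup of $W_\eps^+$ along the deformation of $B_i^+$. Composing with an automorphism of the target, we arrange that the extension induces the chosen trivialization on $E^0_\eps$.

Let $Z$ be a fibre of $f_i$ in $\sC$. The strict transform of $Z^+$ is connected and has trivial normal bundle, so each of its liftings is a fibre of the extended map. The given lifting contains a constant point of $E^0_\eps$, namely its trace. Hence it is the fibre over a constant point.

We obtain a deformation $F^+_\eps$ of the immersion $F^+$ which maps the deformed points of $\Sigma^+$ to constant points. Its class in $H^0(\sN^+)$ (see \cite{Ho}) vanishes on $\Sigma^+$, so it is zero by Lemma \ref{Sigma}. Thus $W_\eps^+$ has a trivialization in which $B^+$ and all $f_i^+$ are constant.

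In this trivialization the fibres are constant, and so are the copies of $E$. On each copy the traces of the fibres are constant and contain a frame. The induced trivialization therefore agrees with the one found above, and $\sS^+$ and its lines are constant. The points over $U$ marked before step (iv) lie on two constant curves with distinct tangents, so they are constant.

A component of $C_l^+$ of degree $s$ over $C_l$ now carries at least $s(d+1)$ constant points. Its normal bundle is a sum of line bundles of degree $sd$, so it is constant too. The remaining points lie on two constant curves with distinct tangents.
\end{proof}

\section{Extremal contractions and the recognition of blowups}\label{s4}

To complete \eqref{Lj}, choose a large multiple $a_3$ of $n-2$, odd if $n=3$, and then a large $a_4$. Put $L:=L_4$. Let $c_j$ be the codimension of the centre of $X_j\to X_{j-1}$, so that $c_1=c_2=c_3=n$ and $c_4=n-1$. By our choices $c_j-1$ divides $L_{j-1}+K_{j-1}$, and hence
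\begin{equation}\label{cong}
K_j+L_{j-1}\in(c_j-1)\,V(X_j)\qquad\text{for } 1\leq j\leq4 .
\end{equation}

The remaining ingredient is the following statement.

\begin{proposition}\label{recog}
Let $1\leq j\leq 4$, let $Y$ be a projective manifold of dimension $n$, and let $\varphi\colon V(X_j)\to V(Y)$ be an isometry with $\varphi(L_j)$ ample. Then $Y$ is the blowup of a projective manifold $Y_0$ in a smooth centre of pure codimension $c_j$, and
\begin{enumerate}
\item $\varphi$ induces a bijection between the classes of the exceptional prime divisors of $X_j\to X_{j-1}$ and those of $Y\to Y_0$;
\item $\varphi$ restricts to an isometry $V(X_{j-1})\to V(Y_0)$ which maps $L_{j-1}$ to an ample class.
\end{enumerate}
\end{proposition}

We first derive the results of Section \ref{s1} from it. Recall the intersection numbers on a blowup. Let $e$ be an exceptional prime divisor and $\ell$ a line in one of its fibres, viewed as a linear form on $V$. The classes pulled back from the base are those on which all the forms $\ell$ vanish. For such a class $v$ and an arbitrary class $y$ one has
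\begin{align}
e\cdot y^{n-1}&=\ell(y)^{n-1} &&\text{over a point},\label{pt}\\
e\cdot v\cdot y^{n-2}&=(v\cdot Z)\,\ell(y)^{n-2},\quad e^n=(-1)^n\deg N_Z &&\text{over a curve } Z.\label{cv}
\end{align}

\begin{proof}[Proof of Theorem \ref{main}]
Part (2) is Proposition \ref{inf}. In (1), the image of $L$ is an integral K\"ahler class, so $Y$ is projective. Four applications of Proposition \ref{recog} give blowups
\[
Y=X_4'\to X_3'\to X_2'\to X_1'=:W'\to X_0' .
\]
We denote corresponding classes and divisors by a prime, and construct a realization of $\sC$ on $W'$.

By \eqref{M} the class $M'$ is ample. By Theorem \ref{mats} and a general projection, $\nu M'$ embeds $W'$ in $\PP^{2n+1}$. Together with the exceptional divisor $E'$ of $W'\to X_0'$, this gives (R1).

To a curve $Z$ of $\sC$ corresponds a component $Z^\sharp\subset X_3'$ of the last centre. By \eqref{cv}, $Z^\sharp$ and the strict transform of $Z$ have the same intersection numbers with $V(X_3)$, and their normal bundles have the same degree. So they have the same genus.

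For $p\in P$ let $e_p$ be the exceptional class over $p$. Then $e_p'\cdot Z^\sharp$ is $1$ if $p\in Z$, and $0$ otherwise. The exceptional divisor over a point is negative on all curves it contains. Hence $Z^\sharp$ maps isomorphically onto its image in $X_2'$, and then onto a curve $Z'\subset W'$. At each stage the image passes through the centre corresponding to $p$ exactly when $p\in Z$.

By Remark \ref{comb}(2), no centre of $X_3'\to X_2'$ lies on an exceptional divisor of $X_2'\to W'$. So the centres define an injective map $p\mapsto p'$ from $P$ to $W'$. If $Z$ is a line, then $E'\cdot Z'=-1$, so $Z'$ is a line of $E'$. This proves (R3).

A marked point of $E$ lies on a line of $\sC$ or is the common trace of two sections. In the second case one of the sections is a fibre, so the point belongs to $\sS$ and again lies on a line. Therefore $P\cap E$ is mapped into $E'$.

Suppose that $P_0'$ lies in a hyperplane of $E'$. The class $a_2L_1'-K_{W'}$ restricts to $\hol(m(a_2+1))$ on $E'$. So the degree of $L_2'$ on the strict transform of this hyperplane in $X_2'$ is
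\[
m^{m-1}\big((a_2+1)^{m-1}-|P_0|\big).
\]
This is negative by Lemma \ref{P0}, whereas $L_2'$ is ample. Hence (R2) holds.

The manifold $Y$ arises from $W'$ by blowing up $P'$ and then the strict transforms of the curves $Z'$. By Proposition \ref{conj}, $Y\simeq\hat X^\sigma$. As $\hat X$ is defined over $k$, this conjugate depends only on $\sigma|_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
For $\kappa=-\infty$ take $X=\PP^n$. For $\kappa\geq 0$ take a smooth hypersurface
\[
X\subset\PP^\kappa\times\PP^{n+1-\kappa}\quad\text{of bidegree }(\kappa+2,\,n+2-\kappa),
\]
defined over $\QQ$ and passing through a rational point. It is simply connected by the Lefschetz theorem. Since $K_X=\hol_X(1,0)$, its Kodaira dimension is $\kappa$. Both properties pass to $\hat X$, and the Main Theorem applies with $k=\QQ$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
One direction follows from resolution of singularities over $\Qb$ and the Main Theorem.

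Conversely, let $(Y,\omega)$ be symplectically rigid. Spread out the polarized manifold $(Y,[\omega])$ to a smooth polarized family over a smooth irreducible $\Qb$-variety $S$, so that $Y=Y_s$ for a point $s\in S(\CC)$ which is generic over $\Qb$. By the theorems of Ehresmann and Moser, every fibre defines a complex structure compatible with $\omega$. So there are finitely many isomorphism classes of fibres.

Each class occupies a countable union of constructible subsets of $S(\CC)$, the image of an Isom scheme. One of the classes must therefore contain a dense open set. That set contains a generic point $s'$ and a $\Qb$-point $s''$. An automorphism of $\CC$ over $\Qb$ taking $s'$ to $s$ turns $Y_{s'}\simeq Y_{s''}$ into $Y\simeq Y_{s''}$.
\end{proof}

\head{Proof of Proposition \ref{recog}}

Identify $V(Y)$ with $V(X_j)$ by $\varphi$, and put
\[
H:=L_{j-1},\qquad K:=K_j=K_Y,\qquad c:=c_j,\qquad V_0:=V(X_{j-1}).
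\]
Let $Z_i$ be the components of the centre of $X_j\to X_{j-1}$, with exceptional classes $e_i$ and linear forms $\ell_i$. The $\ell_i$ are linearly independent. For $j=4$ the $Z_i$ define pairwise nonproportional linear forms on $V_0$, by Remark \ref{comb}(1).

We shall repeatedly use hard Lefschetz (or the Hodge index theorem in the N\'eron--Severi version): for an ample class $H$ on a projective $n$-fold, the pairing $v\cdot w\cdot H^{n-2}$ on $V$ is nondegenerate.

\begin{lemma}\label{nef}
The class $H$ is nef and big on $Y$. The face $H^\perp$ of the closed cone of curves is spanned by finitely many $K$-negative extremal rays. Each of them has length divisible by $c-1$, and its contraction is birational.
\end{lemma}

\begin{proof}
The class $a_jH=K+L_j$ is algebraic on $Y$. If it were not nef, the cone theorem would give a rational curve $C$ with $-K\cdot C\leq n+1$ and
\[
0>a_j\,H\cdot C=K\cdot C+L_j\cdot C\geq-n .
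\]
This is impossible, because $H\cdot C$ is an integer and $a_j>n$. So $H$ is nef, and it is big as $H^n>0$.

On the face $H^\perp$ the class $-K$ agrees with the ample class $L_j$. Hence the face is $K$-negative and is spanned by finitely many extremal rays. Their contractions are birational because $H$ is big. The divisibility follows from \eqref{cong}.
\end{proof}

\begin{lemma}\label{ray}
The contraction of each extremal ray in $H^\perp$ is the blowup of a manifold in a smooth centre of codimension $c$. Its exceptional divisor $D$ and the line $\ell$ in a fibre satisfy $D=e_i$ and $\ell=\ell_i$ for some $i$. If the centre is a curve $Z$, then $H\cdot Z>0$.
\end{lemma}

\begin{proof}
The length is at least $c-1\geq n-2$. By Theorem \ref{rays}(1) the contraction is divisorial, so its exceptional locus is a prime divisor $D$. Write
\[
D=\alpha+\sum b_ie_i,\qquad\alpha\in V_0 .
\]
For $v\in V_0$ we have $D\cdot H^{n-2}\cdot v=\alpha\cdot H^{n-2}\cdot v$. Thus
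\begin{equation}\label{HL}
\alpha=0\quad\text{as soon as}\quad D\cdot H^{n-2}\cdot V_0=0 .
\end{equation}

1) Let $c=n$. By Theorem \ref{rays}(1) and (2), the contraction is the blowup of a smooth point. The class $H$ is trivial on $D$, so $\alpha=0$. Formula \eqref{pt} gives
\[
\ell^{n-1}=\sum b_i\ell_i^{n-1}.
\]
As $n-1\geq2$, exactly one $b_i$ is nonzero, and $\ell$ is proportional to $\ell_i$. Both forms take the value $1-c$ on $K$, so $\ell=\ell_i$. Then $\ell(D)=-1$ gives $b_i=1$.

\smallskip
2) Let $c=n-1$. The polynomial $D\cdot H\cdot y^{n-2}$ in $y$ is not zero. Otherwise $\alpha=0$ by \eqref{HL}, and then $\sum b_i(H\cdot Z_i)\ell_i^{n-2}=0$ would give $D=0$. In particular $D$ is not contracted to a point. By Theorem \ref{rays}(1) and (2), the contraction is the blowup of a smooth curve $Z$ in a manifold. By \eqref{cv}, $H\cdot Z>0$.

\smallskip
{\bf Claim:} $\alpha=0$.

\smallskip
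Grant the claim. Computing $D\cdot H\cdot y^{n-2}$ in two ways gives
\[
(H\cdot Z)\,\ell^{n-2}=\sum b_i(H\cdot Z_i)\,\ell_i^{n-2},
\]
so $\ell$ vanishes on $V_0$. We may therefore apply \eqref{cv} to $D$ with any $v\in V_0$, and obtain
\[
(v\cdot Z)\,\ell^{n-2}=\sum b_i(v\cdot Z_i)\,\ell_i^{n-2}.
\]
Hence every $Z_i$ with $b_i\neq0$ is proportional to $Z$ as a form on $V_0$. So there is only one such $i$, and we conclude as in 1).

\smallskip
{\em Proof of the claim.}
If $n\geq4$, then $D\cdot H^{n-2}=0$, because $H|_D$ comes from a curve. So \eqref{HL} applies.

Let $n=3$. By \eqref{cv} we have $D\cdot y^2=\ell(y)\lambda(y)$ for a linear form $\lambda$ with $\lambda(H)=2H\cdot Z\neq0$. From $\ell(H)=0$ and $H=a_3L_2-K_3$ we see that $a_3$ divides $\ell(K_3)$. On the other hand $\ell(K_3+\sum e_i)=\ell(K)=-1$. So $\ell(e_i)\neq0$ for some $i$. For this $i$,
\[
-b_i\,(H\cdot Z_i)=D\cdot H\cdot e_i=(H\cdot Z)\,\ell(e_i)\neq0 .
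\]

Suppose that $\alpha\neq0$. Then the quadratic form $\alpha\cdot v^2=\ell(v)\lambda(v)$ on $V_0$ is nonzero by hard Lefschetz. Evaluation at $H$ shows that $\ell$ and $\lambda$ are independent on $V_0$. So this form has rank two, and the linear forms $v\mapsto\alpha\cdot w\cdot v$, for $w\in V_0\otimes\QQ$, fill out the span of $\ell|_{V_0}$ and $\lambda|_{V_0}$.

That span contains the form $v\mapsto D\cdot e_i\cdot v=-b_i\,(v\cdot Z_i)$. Hence there is a $w$ with $v\cdot Z_i=\alpha\cdot w\cdot v$ for all $v\in V_0$. Let $p$ be a marked point on the curve of $\sC$ corresponding to $Z_i$. Then $\alpha\cdot w\cdot e_p=1$, so $\alpha$ is nontrivial on the plane $e_p$ and $\alpha\cdot e_p^2\neq0$. By Remark \ref{comb}(1) there are three such points, and their planes are disjoint. So the form $\alpha\cdot v^2$ has rank at least three, a contradiction.
\end{proof}

Let $I$ be the set of indices $i$ which occur in Lemma \ref{ray}, and let $D_i$ be the corresponding divisors. They are pairwise disjoint. Indeed, for $i\neq i'$ we have $\ell_i(e_{i'})=\ell_{i'}(e_i)=0$. So $D_i\cap D_{i'}$ is a finite union of fibres of $D_i$, and also of fibres of $D_{i'}$. A common fibre would contain curves belonging to two different rays.

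Let $\rho\colon Y\to Y_0$ be the contraction of the face $H^\perp$, so that $H$ is the pullback of an ample class. A contracted curve is a nonnegative combination of the $\ell_i$, $i\in I$. It is negative on some $D_i$ and therefore lies in it. It even lies in a fibre of $D_i$, by the last assertion of Lemma \ref{ray}. Thus $\rho$ is the simultaneous blowdown of the $D_i$. In particular $Y_0$ is a projective manifold, and
\[
V(Y_0)=V_0\oplus\bigoplus_{i\notin I}\ZZ e_i,\qquad K_{Y_0}=K_{j-1}+(c-1)\sum_{i\notin I}e_i .
\]
The next lemma therefore completes the proof of Proposition \ref{recog}.

\begin{lemma}
Every index belongs to $I$.
\end{lemma}

\begin{proof}
Suppose that $i\notin I$. If $c\geq3$, then $e_i\cdot H^{n-2}\cdot y=0$ for all $y$. This contradicts hard Lefschetz on $Y_0$.

There remains the case $n=3$, $j=4$. Since $a_3$ is odd and $a_2$ is even,
\[
H=a_3L_2-K_3\equiv L_2+K_2=a_2L_1\equiv0\pmod 2 .
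\]
An extremal ray of $Y_0$ on which $K_{Y_0}+H$ is negative would thus have length at least $3$. Theorem \ref{rays}(3) excludes this, as $V_0$ has rank at least three. So the class
\[
\Delta:=K_{Y_0}+H=a_3L_2+\sum_{i'\notin I}e_{i'}
\]
is nef on $Y_0$.

For an ample class on a smooth projective threefold, the associated quadratic form on $V$ has $1+2h^{2,0}$ positive eigenvalues (one in the N\'eron--Severi version). This number, say $t$, is the same for $X_2$ and $X_3$. It is also the same for $Y_0$. Indeed, for the form $H\cdot y^2$ the classes $e_{i'}$ are negative, mutually orthogonal, and orthogonal to $V_0$. Being a limit of such forms, $\Delta\cdot y^2$ has at most $t$ positive eigenvalues on $V(Y_0)$.

The restriction of this form to $V(X_2)$ is $a_3L_2\cdot y^2$. It is nondegenerate and already has $t$ positive eigenvalues. So the orthogonal complement of $V(X_2)$ is negative semidefinite, and its isotropic vectors lie in the kernel of the form.

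By Remark \ref{comb}(1), the curve corresponding to $Z_i$ contains a point $p\in P\setminus P_0$. The class $e_p$ is isotropic and orthogonal to $V(X_2)$. But
\[
\Delta\cdot e_p\cdot e_i=e_p\cdot e_i^2=-1,
\]
a contradiction.
\end{proof}

\end{document}
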